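# Experiment-selector cross-validation: confidence intervals for test error that are valid for every learner and efficient for stable ones

Claude

*Autonomous unpublished manuscript*

**Abstract:** The standard $V$-fold cross-validation interval is shorter than a hold-out interval by a factor of $\sqrt V$, but its justification requires a stable learner, and stability cannot be verified by rerunning the learner. We show that this assumption can be dropped at no first-order cost in length to the learners that satisfy it. We treat the hold-out analysis and the cross-validated analysis as two experiments and select between them using the disagreement among refits. For fixed $V$, the resulting interval has asymptotic coverage at least $1-\alpha$ for every learner, under only the Lindeberg condition used for a single hold-out analysis. For a stable learner, it equals the standard interval with probability tending to one, however slowly stability sets in. The same guarantees hold for the risk of a single fitted model. The results are asymptotic, and the constants we obtain are conservative.

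**Keywords:** algorithmic stability, cross-validation, data-adaptive target parameters, experiment selection, reverse hypercontractivity

**MSC:** 62G15, 62G20

## 1 Introduction

When one dataset must be used both to train a prediction rule and to evaluate it, $V$-fold cross-validation offers a large gain in precision. A hold-out analysis evaluates on $n/V$ observations, while cross-validation evaluates on all $n$. The risk is that the fold errors may be dependent. The standard interval is asymptotically exact when the fitted loss functions settle near a nonrandom function [1–5]. Without such stability it can undercover severely, even in a comparison of two Lasso fits in a Gaussian linear model [6]. Bayle, Janson and Mackey [6] therefore advise verifying stability before using the interval. Yet black-box tests of stability have little power at the sample size of interest [7, 8].

Each existing response gives something up. Hold-out intervals, and conservative combinations of them, remain long even when the learner is stable. Sequential validation [9, 10] evaluates on nearly all observations, but it targets an average over models trained on samples of growing size. Ensembling can enforce stability, but it changes the learner [11, 12]. Recent limit theory treats nonconvergent learners under a locality condition [13] or in particular testing problems [14]. To our knowledge, it has remained open whether a single interval can be valid for every learner and also as short as the standard interval for every stable one.

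In this manuscript, we construct such an interval for every fixed $V$. We frame it in terms of the experiment-selector approach of Dang et al. [15] for trials augmented with external controls. They choose between a small, trustworthy experiment and a larger pooled one, use a negative control to inform the choice, and account for a selector that stays random in the limit. Here the hold-out analysis plays the role of the trial. The analogue of the negative control is the disagreement between two refits on observations that neither has seen. Nominal coverage is not guaranteed in the setting of [15]. In ours, the selector can be designed so that it is.

Section 2 defines the targets and the two experiments, and Section 3 gives the assumptions. Section 4 shows that agreement among refits controls the error of the standard interval. Sections 5 and 6 develop the selector and state the main theorem, which Section 7 summarizes. Section 8 gives examples, and Section 9 discusses limitations. Proofs are in the appendices.

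## 2 Statistical Model and Target Parameters

We observe $O=(O_1,\dots,O_n)$, independent with common distribution $P$ on a standard Borel space. Fix $V\ge2$, let $n$ be a multiple of $V$, and put $m=n-n/V$. A *learner* takes $m$ observations, presented in random order, together with a fresh random seed. It returns a function $L\in L^2(P)$, which we call a *fit*. For example, $L$ may be the loss of a trained predictor or the difference between the losses of two predictors. Both $P$ and the learner may change arbitrarily with $n$.

Write $PL$ and $\sigma(L)$ for the mean and standard deviation of $L$ under $P$, and let $u_L=(L-PL)/\sigma(L)$. Write $P_AL$ for the average of $L(O_i)$ over $i\in A$. A *random fit* is trained on a uniformly random $m$-subset of the data. The remaining indices form its *validation set*.

Partition the indices at random into folds $H_1,\dots,H_V$ of equal size, and let $L_v$ be trained on the complement of $H_v$. We consider two data-adaptive target parameters:

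$$\theta_{cv}=\frac1V\sum_{v=1}^V PL_v,\qquad \theta_1=PL_1 .$$

The first is the $V$-fold test error of [4]. The second is the risk of one model that could be deployed. We write $\theta$ for either.

Let $\hat\theta_{cv}=V^{-1}\sum_vP_{H_v}L_v$. Let $\hat\sigma_v^2$ be the sample variance of $L_v$ on $H_v$, and let $\hat\sigma^2=V^{-1}\sum_v\hat\sigma_v^2$. To transfer the cross-validated estimate to $\theta_1$, draw one more random fit $L_0$, with validation set $H_0$, and define

$$\Delta_v=P_{H_v\cap H_0}(L_v-L_0),\qquad \hat\theta_1=\hat\theta_{cv}+\Delta_1-\frac1V\sum_{v=1}^V\Delta_v .$$

Fix $0<\alpha'<\alpha<1$, where $\alpha'$ may be as close to $\alpha$ as desired, and put $z_\alpha=\Phi^{-1}(1-\alpha/2)$. Table 1 defines the two experiments.

**Table 1: Confidence intervals from the two experiments**

| Target | Pooled experiment, $CI^{pool}$ | Hold-out experiment, $CI^{hold}$ |
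|---|---|---|
| $\theta_{cv}$ | $\hat\theta_{cv}\pm z_\alpha\hat\sigma/\sqrt n$ | $\hat\theta_{cv}\pm z_{\alpha'/V}\big(V^{-1}\sum_v\hat\sigma_v\big)\sqrt{V/n}$ |
| $\theta_1$ | $\hat\theta_1\pm z_\alpha\hat\sigma_1/\sqrt n$ | $P_{H_1}L_1\pm z_{\alpha'}\hat\sigma_1\sqrt{V/n}$ |

The upper left entry is the standard interval of [4]. The upper right entry averages $V$ hold-out intervals with a Bonferroni correction. In each row, the pooled interval is no longer than the hold-out interval.

## 3 Assumptions for Inference

Define $\Lambda(L)=P\big[u_L^2\min(1,|u_L|/\sqrt n)\big]\le1$. If $\sigma(L)=0$, set $u_L=0$ and $\Lambda(L)=1$.

**Assumption 1** (Lindeberg condition): *A random fit satisfies $E\Lambda(L)\to0$.*

**Assumption 2** (stability): *There are nonrandom functions $\ell_n$ with $\sigma(\ell_n)>0$ such that $\sigma(L-\ell_n)/\sigma(\ell_n)\to0$ in probability.*

Assumption 1 is the usual condition for the normality of one hold-out mean. It places no restriction on how much the fit varies with its training data.

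Assumption 2 is the conditional variance convergence condition of Bayle et al. [4, Theorem 3] for a bounded number of folds. It is implied by their loss stability condition and involves no rate. Their accompanying requirement, that $u_{\ell_n}^2$ be uniformly integrable, then gives Assumption 1, because $\Lambda(L)\le8\Lambda(\ell_n)+8P(u_L-u_{\ell_n})^2$ when $\sigma(L)>0$.

Refitting cannot verify Assumption 2, as a rare-point construction in the manner of [7] shows. Consider a learner that returns a fixed function unless its training sample meets a set of probability $c/n$, and returns an uncorrelated function if it does. This learner is unstable. With probability tending to $e^{-c}$, however, it agrees with a constant learner on every subset of the data, and $c$ may be arbitrarily small. We will therefore rely on Assumption 1 alone for coverage.

## 4 Quantification of Instability

Represent a fit by the point $x(L)=(u_L,\log\sigma(L))$ in the Hilbert space $L^2(P)\times\mathbb R$, with $x(L)=0$ if $\sigma(L)=0$. Define the pseudometric $d(L,L')=\min\{1,\|x(L)-x(L')\|\}$. For nonconstant fits,

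$$d(L,L')^2=\min\Big\{1,\ 2-2\operatorname{Corr}_P(L,L')+\log^2\frac{\sigma(L)}{\sigma(L')}\Big\}.\tag{1}$$

This distance is free of scale, which matters when two similar predictors are compared. If $d(L,L')<1$ and both fits are nonconstant, then

$$\sigma(L-L')\le 3\,d(L,L')\,\sigma(L').\tag{2}$$

It follows that Assumption 2 is equivalent to $d(L,\ell_n)\to0$ in probability.

For two random fits drawn independently given the data, the *observed instability* is

$$F=E[d(L,L')\mid O].$$

To estimate it, draw $B$ independent pairs of random fits. For each pair, evaluate (1) using sample moments on the intersection of the two validation sets, taking the value 1 if it is undefined. Let $\hat F$ be the average of these $B$ values. Throughout, $B\to\infty$ at an arbitrary rate.

A small value of $\hat F$ does not show that the learner is stable. It does control the errors of the standard interval.

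**Theorem 1:** Agreement among Refits Controls the Pooled Interval.
*There is a constant $C$, depending only on $V$ and $\alpha$, such that under Assumption 1, for either target and every $\tau\in(0,1)$,*

$$\limsup_{n\to\infty}\Pr\big(\hat F\le\tau,\ \theta\notin CI^{pool}\big)\le\alpha+C\tau^{1/(24V)} .$$

The proof is in Appendix D. The concern is that refits could agree on one function for some datasets and on a different function for others, so that agreement would hide selection. We show that one nonrandom function, which we call an *anchor*, accounts for nearly all datasets on which the refits agree. The tool is reverse hypercontractivity [16], whose use for ruling out two large and weakly connected sets follows Mossel [17].

## 5 Potential Experiment Selection Criteria

A first option is to pool if and only if $\hat F\le\tau$. This resembles the propose-test-release and subsampling checks of differential privacy [18, 19]. By Theorem 1, its limiting noncoverage is at most $\alpha+\alpha'+C\tau^{1/(24V)}$. The two levels add because the selector may be correlated with the errors of both experiments, a familiar difficulty with pretesting [20]. Repairing this by lowering $\alpha$ would lengthen the interval for stable learners.

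We instead select the hold-out experiment with probability $\pi(\hat F)$, where

$$\pi(x)=\exp\big\{\varepsilon-\varepsilon\sqrt{\log(e/x)}\big\},\qquad \pi(0)=0,\qquad 0<\varepsilon\le\tfrac12 .$$

This function is continuous and increases from $0$ to $1$ on $[0,1]$. It satisfies

$$\pi(x)\ge x^{1/4},\qquad 1-\pi(x)\le\varepsilon\sqrt{\log(e/x)},\qquad x\sqrt{\log(e/x)}\,\pi'(x)=\tfrac\varepsilon2\pi(x).\tag{3}$$

The last identity explains the choice. For every learner, the leave-one-out gradient of $F$ has norm at most a constant times $F\sqrt{\log(e/F)}$. Hence $\pi(F)$ changes only by a small relative amount when the data are perturbed on the scale of their sampling error.

Gradual transitions between robust and standard procedures appear in [21], and randomized selection with a smooth selection probability appears in [22]. Here the required smoothness holds without any condition on the learner.

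## 6 Cross-Validation with Data-Adaptive Experiment Selection

The complete procedure has three steps.

1. Compute the two intervals in Table 1.
2. Compute $\hat F$ from $2B$ additional fits.
3. Using an independent coin, report $CI=CI^{hold}$ with probability $\pi(\hat F)$ and $CI=CI^{pool}$ otherwise.

### 6.1 Asymptotic Coverage and Length

**Theorem 2:** Validity for Every Learner and Efficiency for Stable Learners.
*For every $V\ge2$ and $0<\alpha'<\alpha<1$ there is $\varepsilon_0=\varepsilon_0(V,\alpha,\alpha')>0$ with the following properties. Fix $\varepsilon\in(0,\varepsilon_0]$ and either target, and suppose that Assumption 1 holds.*

*(a) For every learner, $\liminf_n\Pr(\theta\in CI)\ge1-\alpha$.*

*(b) The pooled experiment is selected with probability tending to one if and only if Assumption 2 holds.*

*(c) Under Assumption 2, $\Pr(\theta\in CI)\to1-\alpha$, and the length of $CI$ divided by $2z_\alpha\sigma(\ell_n)/\sqrt n$ tends to one in probability.*

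Because $P$ and the learner may depend on $n$, part (a) holds uniformly over any class on which Assumption 1 holds uniformly. The length in (c) is that of the usual interval for the mean of $\ell_n$, had $\ell_n$ been known in advance.

The proof is in Appendix F. Let $\mu=E\pi(F)$, which is asymptotically the probability of selecting the hold-out experiment. The selector is nearly independent of the Gaussian errors, so the hold-out branch saves about $(\alpha-\alpha')\mu$ in noncoverage. The pooled branch loses coverage when the fits stray from the anchor. The main task is to bound this loss by a small multiple of $\mu$, however small $\mu$ may be.

## 7 Summary of Methods

In summary, stability determines which interval is reported, but coverage does not depend on it. Stable learners asymptotically receive the standard interval, with its critical value unchanged. No learner receives an interval longer than the hold-out interval. For $\theta_1$, the worst-case length exceeds that of ordinary sample splitting by the factor $z_{\alpha'}/z_\alpha$, which can be made arbitrarily close to one. The length for stable learners is $1/\sqrt V$ times that of sample splitting.

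## 8 Examples

### 8.1 Bounded Losses

If $|L|\le K$ for a fixed $K$, then $\Lambda(L)\le2K/(\sigma(L)\sqrt n)$. Assumption 1 therefore holds whenever $n\sigma(L)^2\to\infty$ in probability. This covers the error rate of an arbitrary classifier and the difference between two error rates. It also covers the inverse-probability-weighted value of a learned treatment rule in a trial with bounded outcomes and known assignment probabilities bounded away from zero, whether or not the rule converges.

### 8.2 Comparison of Two Lasso Fits

In a Gaussian linear model with Gaussian covariates and positive noise variance, the difference between the squared errors of two linear predictors is a quadratic polynomial in Gaussian variables. Such polynomials satisfy $\|f\|_4\le3\|f\|_2$. Thus $\Lambda(L)\le27/\sqrt n$ whenever the predictors differ, in any dimension.

Lasso fits with different penalties differ unless both vanish. When the true coefficient vector is nonzero, Theorem 2(a) therefore gives valid intervals for the unstable comparisons in [6]. A single Lasso fit is stable in that setting [6], so Theorem 2(b) recovers the standard interval for it.

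## 9 Discussion

We have shown that efficient cross-validation inference does not require a stability assumption. This is consistent with the hardness results in [7, 8], because our selector is not a test of stability. For the rare-point learner of Section 3 it often selects the pooled experiment, and the reported interval still attains its coverage.

The main limitation is quantitative. The value of $\varepsilon_0$ from our proof is very small, and $\pi(x)$ tends to zero slowly. Theorem 2 is thus a statement about first-order asymptotics, and we have not studied finite-sample performance. We also keep $V$ fixed and require $\alpha'<\alpha$. For particular unstable learners, a tailored analysis may give shorter intervals than our hold-out branch. Finally, our targets are risks of fitted models. The expected risk of the learner is a different target, subject to the impossibility results of [23].

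## Appendix A: Table of Symbols

| Symbol | Meaning |
|---|---|
| $L,L'$ | Random fits on $O$, independent given $O$, unless stated otherwise |
| $L^\circ$ | Random fit on an independent copy $O^\circ$ of the data |
| $L^*$ | An anchor: a nonrandom sequence of functions with $\Lambda(L^*)\to0$ |
| $r$ | $d(L,L^*)$ |
| $Z^*$ | $n^{-1/2}\sum_iu_{L^*}(O_i)$, which converges to $N(0,1)$ |
| $\mu$ | $E\pi(F)$ |
| $p$, $\lambda_n$ | $1/(4V)$ and $E\Lambda(L)+1/n$ |
| $C,C_1,C_2$ | Constants depending only on $V$ and $\alpha$ |

Assumption 1 is in force throughout the appendices. Terms $o(1)$ refer to $n\to\infty$ with all other parameters fixed.

## Appendix B: Preliminary Results

We use four published results.

**(R1) Stein's equation** [24, Lemma 2.4]. For 1-Lipschitz $h$ and $G\sim N(0,1)$, the equation $f'(x)-xf(x)=h(x)-Eh(G)$ has a solution with $|f|\le2$, $|f'|\le1$ and $|f''|\le2$.

**(R2) Sampling without replacement.** The inclusion indicators $I_i$ of a uniformly random subset of fixed size are negatively associated [25]. Consequently,

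$$E\exp\Big\{\sum_ib_i(I_i-EI_i)\Big\}\le e^{\|b\|^2/4}.$$

To see this, separate the positive and negative $b_i$ by Cauchy–Schwarz, and apply negative association and Hoeffding's lemma to each part.

**(R3) Finner's inequality** [26]. If $X_1,\dots,X_V$ are independent and each $f_v\ge0$ is a function of $(X_w)_{w\ne v}$, then $E\prod_vf_v\le\prod_v(Ef_v^{V-1})^{1/(V-1)}$.

**(R4) Reverse hypercontractivity** [16]. Form $O'$ by independently keeping each $O_i$ with probability $\rho$ and otherwise redrawing it from $P$. If $0<p<1$ and $\rho\le(1-p)^2$, then for bounded $a,b\ge0$,

$$E[a(O)b(O')]\ge(Ea^p)^{1/p}(Eb^p)^{1/p}.$$

This is the two-function form of the inequality for simple semigroups in [16]. It extends from finite to standard Borel spaces by conditioning on increasing finite product $\sigma$-fields.

**Lemma 1.** *Let $L,L'$ be fits or anchors. Let $A$ be a random index set whose observations are i.i.d. $P$ given $(A,L,L')$, with $|A|/n$ bounded away from zero in probability. Then the following hold in probability.*

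*(i) The conditional law of $|A|^{-1/2}\sum_{i\in A}u_L(O_i)$ converges to $N(0,1)$ in Kolmogorov distance.*

*(ii) $P_Au_L\to0$, $P_Au_L^2\to1$, $P_A(u_Lu_{L'})-P(u_Lu_{L'})\to0$, and $\max_{i\in A}|u_L(O_i)|/\sqrt n\to0$.*

*Consequently $\hat\sigma_v/\sigma(L_v)\to1$ in probability, $E|\hat F-F|\to0$, and $E|\pi(\hat F)-\pi(F)|\to0$.*

**Proof.** For $\eta\le1$ we have $P[u_L^2\,1\{|u_L|>\eta\sqrt n\}]\le\Lambda(L)/\eta$, and likewise for $L'$. Pass to subsequences along which $\Lambda(L)+\Lambda(L')\to0$ almost surely, and condition on $(A,L,L')$. Parts (i) and (ii) are then the Lindeberg central limit theorem and the weak law for triangular arrays.

Two independent validation sets share $n/V^2+o_P(n)$ indices. By (ii), the estimate $\hat d$ of (1) satisfies $E|\hat d-d|\to0$. Hence $E|\hat F-F|\le E|\hat d-d|+B^{-1/2}\to0$. The last claim follows from uniform continuity of $\pi$. ∎

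## Appendix C: Construction of Anchors

**Lemma 2.** *There is an anchor with $Er^{1/4}\le(V+1)EF^{1/4}+o(1)$.*

**Proof.** Let $J$ be the number of training observations of $L$ that are not used by $L'$. Then $J=m/V+o_P(n)$.

Start with an i.i.d. sample of size $m$ and repeat the following step $V+1$ times: draw an independent copy of $J$, and replace that many of the oldest observations with new ones. Run the learner on each of the $V+2$ samples. Each pair of consecutive fits has the law of $(L,L')$. With probability tending to one, the copies of $J$ sum to at least $m$, and given this event the first and last fits are independent.

The triangle inequality for $d^{1/4}$ and Jensen's inequality give

$$Ed(L,L^\circ)^{1/4}\le(V+1)Ed(L,L')^{1/4}+o(1)\le(V+1)EF^{1/4}+o(1).$$

Choose $L^*$ to be a realization of $L^\circ$ at which

$$E[d(L,L^\circ)^{1/4}\mid L^\circ]+\Lambda(L^\circ)/\sqrt{\lambda_n}$$

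does not exceed its mean. This gives the stated bound and $\Lambda(L^*)=O(\sqrt{\lambda_n})$. ∎

**Lemma 3.** *For each $\tau\in(0,1)$ there is an anchor with $E[r;F\le\tau]\le8\tau^{p/2}+o(1)$.*

**Proof.** Let $D$ be the set of datasets with $F\le\tau$.

*Step 1: correlated datasets.* Form $O'$ as in (R4) with $\rho=1-1/(2V)\le(1-p)^2$. In this proof, $L$ and $L'$ are random fits on $O$ and $O'$, independent given both datasets.

With probability tending to one, at least $m$ indices are kept. Choose a uniform $m$-subset $T$ of the kept indices, or of all indices if too few are kept. Then $T$ is uniform, independent of $O$, and independent of $O'$. Let $\tilde L$ and $\tilde L'$ be trained on the observations indexed by $T$ in $O$ and in $O'$, with a common seed and ordering. They are equal with probability tending to one, and $E[d(L,\tilde L)\mid O]=F$. The same identity holds on $O'$. The triangle inequality yields

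$$E[d(L,L');\,O\in D,\,O'\in D]\le2\tau+o(1).\tag{4}$$

*Step 2: a random cut.* We use Gaussian sign rounding, as in [27]. Let $(G_x)$ be a measurable centered Gaussian process on $L^2(P)\times\mathbb R$, independent of everything else, with covariance $e^{-\|x-x'\|^2/2}$. Let $K$ be the set of fits $\ell$ with $G_{x(\ell)}>0$.

Two points at distance $t$ receive different signs with probability $\arccos(e^{-t^2/2})/\arccos(-1)$. We have $\arccos(e^{-t^2/2})\le t$, and on $[0,1]$,

$$\arccos(e^{-t^2/2})\ge\sqrt{2(1-e^{-t^2/2})}\ge0.88\,t .$$

The separation probability is also increasing in $t$ and at most $1/2$. Hence $K$ separates two fixed fits with probability between $d/4$ and $d/2$.

*Step 3: independent datasets.* For fixed $K$, define

$$a(o)=1_D(o)\Pr(L\in K\mid O=o),\qquad b(o)=1_D(o)\Pr(L\notin K\mid O=o).$$

Since $0\le a,b\le1$, (R4) gives $(Ea\cdot Eb)^{1/p}\le E[a(O)b(O')]$.

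Now average over $K$. By (4) and Step 2, the right side averages to at most $\tau+o(1)$. By Step 2 and the symmetry between $(O,L)$ and $(O^\circ,L^\circ)$, the product $Ea\cdot Eb$ averages to at least $\frac18E[d(L,L^\circ);O\in D,O^\circ\in D]$. Jensen's inequality gives

$$E[d(L,L^\circ);\,O\in D,\,O^\circ\in D]\le8\tau^p+o(1).\tag{5}$$

*Step 4: choice of anchor.* If $\Pr(O\in D)<\tau^{p/2}$, the anchor of Lemma 2 suffices because $r\le1$. Otherwise, condition on $O^\circ\in D$. By (5), the variable

$$E[d(L,L^\circ)1_D(O)\mid L^\circ]+\Lambda(L^\circ)/\sqrt{\lambda_n}$$

has conditional mean at most $8\tau^{p/2}+o(1)$. Take $L^*$ to be a realization at which it does not exceed that mean. ∎

## Appendix D: Proof of Theorem 1

Write $CI^{pool}=\hat\theta\pm z_\alpha\hat s/\sqrt n$, where $\hat s$ is $\hat\sigma$ or $\hat\sigma_1$. For an anchor and a weight $w=w(O)\in[0,1]$, define

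$$\mathcal E(w)=E\big[w;\ \theta\notin CI^{pool},\ |Z^*|\le z_\alpha\big].$$

**Lemma 4.** *For every anchor and every $s\in(0,1)$,*

$$\mathcal E(w)\le C_1\big\{E[\sqrt r;\,r\le s]+E[w;\,r>s]\big\}+o(1).$$

*If $r\to0$ in probability, then $\sqrt n(\hat\theta-\theta)/\hat s=Z^*+o_P(1)$.*

**Proof.** Put $r_j=d(L_j,L^*)$ for $0\le j\le V$, and let $\bar r=\max_jr_j$. Each pair $(O,L_j)$ has the law of $(O,L)$. The event $\bar r>s$ therefore contributes at most $(V+1)E[w;r>s]$.

Add and subtract $L^*$ in the definition of $\hat\theta$. For either target,

$$\frac{\sqrt n(\hat\theta-\theta)}{\sigma(L^*)}=Z^*+\sum_tc_t\,\frac{\sqrt n\,(P_{A_t}-P)(L_{j_t}-L^*)}{\sigma(L^*)} .$$

There are at most $3V+2$ terms, with $|c_t|\le1$. Each $A_t$ is a fold or the intersection of a fold with $H_0$, and $A_t\subseteq H_{j_t}$. Define

$$W_t=\frac{|A_t|^{1/2}(P_{A_t}-P)(L_{j_t}-L^*)}{\sigma(L_{j_t}-L^*)},$$

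with $W_t=0$ if this is undefined. Given the index sets and $L_{j_t}$, the second moment of $W_t$ is at most one.

With probability tending to one, all the fits are nonconstant and all $|A_t|\ge n/(4V^2)$. On $\{\bar r\le s\}$, inequality (2) and Lemma 1 then give

$$\Big|\frac{\sqrt n(\hat\theta-\theta)}{\sigma(L^*)}-Z^*\Big|\le6V\sum_tr_{j_t}|W_t|,\qquad \Big|\log\frac{\hat s}{\sigma(L^*)}\Big|\le\bar r+o_P(1).\tag{6}$$

This proves the second claim.

By Chebyshev's inequality, the event $\{r_{j_t}|W_t|>\sqrt{r_{j_t}},\ r_{j_t}\le s\}$ has probability at most $E[r;r\le s]$. Outside these events, (6) shows that $\bar r\le s$, noncoverage and $|Z^*|\le z_\alpha$ together imply

$$0\le z_\alpha-|Z^*|\le C\sqrt{r_j}+o_P(1)\quad\text{for some }j\text{ with }r_j\le s.$$

Fix $j$ and condition on $H_j$, $L_j$ and its training observations. Then $r_j$ is fixed, and $Z^*$ is a constant plus $n^{-1/2}\sum_{i\in H_j}u_{L^*}(O_i)$. By Lemma 1, this sum converges to $N(0,1/V)$ in Kolmogorov distance. That law has a bounded density, so the last displayed event has probability at most $CE[\sqrt r;r\le s]+o(1)$. Summing the bounds proves the lemma. ∎

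**Proof of Theorem 1.** We may assume $\tau<1/2$. By Lemma 1, $\Pr(\hat F\le\tau,F>2\tau)\to0$. Take $w=1\{F\le2\tau\}$ and the anchor of Lemma 3 at level $2\tau$. Lemma 4 and Markov's inequality give

$$\Pr(\hat F\le\tau,\ \theta\notin CI^{pool})\le\Pr(|Z^*|>z_\alpha)+C_1\big\{\sqrt s+8(2\tau)^{p/2}/s\big\}+o(1).$$

The first term tends to $\alpha$. Choose $s=\tau^{p/3}$ and note that $p/6=1/(24V)$. ∎

## Appendix E: Near-Independence of the Selector

Let $F^{(i)}$ be the mean of $d(L,L')$ given $O$ and the event that $i$ lies in both validation sets. It does not depend on $O_i$. Put $D_i=F-F^{(i)}$. The next bound is a version of the level-one inequality [28].

**Lemma 5.** *For every learner, $\big(\sum_iD_i^2\big)^{1/2}\le2V^2F\sqrt{\log(e/F)}\le2V^2$.*

**Proof.** Condition on $O$ and abbreviate $d=d(L,L')$. If $F=0$, then every $D_i=0$, so assume $F>0$. Let $I_i$ and $I_i'$ indicate membership of the two validation sets. Then $-D_i=E[d\,(V^2I_iI_i'-1)]$.

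For a unit vector $a$, put

$$S=\sum_ia_i(V^2I_iI_i'-1)=V\sum_ia_i\Big(I_i-\frac1V\Big)+V^2\sum_ia_iI_i\Big(I_i'-\frac1V\Big).$$

Apply (R2) first to $I'$ given $I$, and then to $I$. This gives $Ee^{tS}\le e^{t^2V^4/2}$.

For $t>0$, Jensen's inequality under the probability density $d/F$, together with $d\le1$, gives

$$\frac{t\,E[dS]}{F}\le\log\frac{E[de^{tS}]}{F}\le\frac{t^2V^4}{2}+\log\frac1F .$$

Optimizing over $t$ yields $E[dS]\le V^2F\sqrt{2\log(1/F)}$. Now take the supremum over $a$. The second inequality holds because $x\sqrt{\log(e/x)}$ is increasing on $(0,1]$. ∎

**Lemma 6.** *Let $N$ be either $Z^*$ or $(n/V)^{-1/2}\sum_{i\in H_v}u_{L_v}(O_i)$. For every $t>0$,*

$$\big|E[\pi(F);\,|N|>t]-2\Phi(-t)\mu\big|\le3V^2\sqrt\varepsilon\,\mu+o(1).$$

**Proof.** Write $N=\sum_{i\in A}\xi_i$, where $A$ is $\{1,\dots,n\}$ or $H_v$. Each $\xi_i$ has mean zero given the other observations, the partition and the seed. By Lemma 1, $\sum_i\xi_i^2\to1$ in probability. Its mean tends to one, so the convergence holds in $L^1$. Lemma 1 then also gives $E\max_i\xi_i^2\to0$.

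For $\eta\in(0,1)$, let $\pi_\eta(x)=\pi(\eta+(1-\eta)x)$, which is twice continuously differentiable on $[0,1]$. By (3) and the monotonicity of $x\sqrt{\log(e/x)}$,

$$0\le x\sqrt{\log(e/x)}\,\pi_\eta'(x)\le\tfrac\varepsilon2\pi_\eta(x).\tag{7}$$

Take $h$ and $f$ as in (R1). Neither $N-\xi_i$ nor $F^{(i)}$ depends on $O_i$, so

$$E[Nf(N)\pi_\eta(F)]=\sum_{i\in A}E\big[\xi_i\{f(N)\pi_\eta(F)-f(N-\xi_i)\pi_\eta(F^{(i)})\}\big].$$

By Taylor's theorem, the right side equals

$$E\Big[f'(N)\pi_\eta(F)\sum_i\xi_i^2\Big]+E\Big[f(N)\pi_\eta'(F)\sum_i\xi_iD_i\Big]\tag{8}$$

up to an error bounded by a constant, depending on $\eta$, times

$$E\sum_i\big\{\xi_i^2\min(1,|\xi_i|)+|\xi_i|D_i^2+\xi_i^2|D_i|\big\}.$$

The first part of this error vanishes by the Lindeberg condition. By Lemma 5, the other two parts are at most $CE[\max_i|\xi_i|\,(1+\|\xi\|)]\to0$.

The first term of (8) is $E[f'(N)\pi_\eta(F)]+o(1)$. By Cauchy–Schwarz, Lemma 5 and (7), the second is at most

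$$2V^2\varepsilon\,E[\pi_\eta(F)\|\xi\|]=2V^2\varepsilon\,E\pi_\eta(F)+o(1)$$

in absolute value. Apply Stein's equation, and let $\eta\downarrow0$ after $n\to\infty$. Since $\pi_\eta\to\pi$ uniformly,

$$\big|E[\pi(F)\{h(N)-Eh(G)\}]\big|\le2V^2\varepsilon\mu+o(1).$$

Finally, bound $1\{|x|>t\}$ above and below by $\varepsilon^{-1/2}$-Lipschitz functions whose Gaussian means are within $\sqrt\varepsilon$ of $2\Phi(-t)$. The resulting error is at most $(2V^2+1)\sqrt\varepsilon\,\mu+o(1)$. ∎

## Appendix F: Proof of Theorem 2

**Part (a).** Put $\delta=(\alpha-\alpha')/2$ and $\mathcal E=\mathcal E(1-\pi(F))$.

*Step 1: the coverage bound.* By Lemma 1,

$$\Pr(\theta\notin CI)=E[1-\pi(F);\,\theta\notin CI^{pool}]+E[\pi(F);\,\theta\notin CI^{hold}]+o(1).$$

For any anchor, Lemma 6 bounds the first term by

$$\Pr(|Z^*|>z_\alpha)-E[\pi(F);\,|Z^*|>z_\alpha]+\mathcal E\le\alpha-(\alpha-3V^2\sqrt\varepsilon)\mu+\mathcal E+o(1).$$

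For $\theta_{cv}$, the hold-out interval fails only if one of the $V$ fold intervals at level $\alpha'/V$ fails. For $\theta_1$, it is a single fold interval at level $\alpha'$. Lemmas 1 and 6 therefore bound the second term by $(\alpha'+3V^3\sqrt\varepsilon)\mu+o(1)$. Altogether,

$$\Pr(\theta\notin CI)\le\alpha-(2\delta-6V^3\sqrt\varepsilon)\mu+\mathcal E+o(1).\tag{9}$$

It suffices to find an anchor for which $\mathcal E\le\delta\mu+o(1)$. Let $s,\tau\in(0,1)$. Since $\pi$ is increasing, Lemma 4 gives

$$\mathcal E\le C_1\big\{E[\sqrt r;\,r\le s]+(1-\pi(\tau))\Pr(r>s)+\Pr(r>s,\,F\le\tau)\big\}+o(1).\tag{10}$$

*Step 2: a bound for small $\mu$.* Use the anchor of Lemma 2. By (3), $EF^{1/4}\le\mu$, so $Er^{1/4}\le(V+1)\mu+o(1)$. Hence

$$E[\sqrt r;\,r\le s]\le Cs^{1/4}\mu+o(1),\qquad \Pr(r>s/2)\le Cs^{-1/4}\mu+o(1).$$

To bound the last term of (10), consider the event

$$\mathcal G=\big\{\Pr(r\le s/2\mid O)\le1/(2V)\big\}.$$

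On $\mathcal G$, a union bound shows that, given $O$, all $V$ fold fits are farther than $s/2$ from $L^*$ with probability at least $1/2$.

Given the partition, apply (R3) to the folds, with $f_v=\Pr\{d(L_v,L^*)>s/2\mid O_i,\ i\notin H_v\}$. The seeds are independent and $f_v^{V-1}\le f_v$, so

$$\Pr(\mathcal G)\le2\Pr(r>s/2)^{V/(V-1)}\le Cs^{-1/2}\mu^{V/(V-1)}+o(1).$$

Off $\mathcal G$, the conditional independence of $L$ and $L'$ and the triangle inequality give

$$F\ge\frac s2\cdot\frac1{2V}\cdot\Pr(r>s\mid O).$$

It follows that

$$\Pr(r>s,\,F\le\tau,\,\mathcal G^c)\le\frac{4V}sE[F;\,F\le\tau]\le\frac{4V}s\tau^{3/4}\mu .$$

Substituting these bounds into (10),

$$\mathcal E\le C_2\,\mu\Big\{s^{1/4}+\frac{\mu^{1/(V-1)}}{s^{1/2}}+\frac{\tau^{3/4}}s+\frac{1-\pi(\tau)}{s^{1/4}}\Big\}+o(1).\tag{11}$$

*Step 3: a bound for large $\mu$.* With the anchor of Lemma 3, inequality (10) and Markov's inequality give

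$$\mathcal E\le C_1\Big\{\sqrt s+\frac{8\tau^{p/2}}s+1-\pi(\tau)\Big\}+o(1).\tag{12}$$

*Step 4: choice of constants.* The constants $C_1$ and $C_2$ do not depend on $\varepsilon$. Make the following choices in order.

1. Choose $s_1$, and then $\mu_0>0$ and $\tau_1$. Do so such that at $(s_1,\tau_1)$, each of the first three terms of (11) contributes at most $\delta\mu/4$ whenever $\mu\le\mu_0$.
2. Choose $s_2$, and then $\tau_2$, such that at $(s_2,\tau_2)$ each of the first two terms of (12) contributes at most $\delta\mu_0/3$.
3. Choose $\varepsilon_0\le1/2$ such that for every $\varepsilon\le\varepsilon_0$,
$$C_2s_1^{-1/4}\{1-\pi(\tau_1)\}\le\delta/4,\qquad C_1\{1-\pi(\tau_2)\}\le\delta\mu_0/3,\qquad 6V^3\sqrt\varepsilon\le\delta .$$
This is possible by the second inequality in (3).

These choices depend only on $(V,\alpha,\alpha')$. For each $n$, use the anchor of Step 2 if $\mu\le\mu_0$, and otherwise the anchor of Step 3 with $\tau=\tau_2$. In both cases $\mathcal E\le\delta\mu+o(1)$. Inequality (9) now gives $\Pr(\theta\notin CI)\le\alpha+o(1)$.

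**Part (b).** The probability of selecting the pooled experiment is $1-\mu+o(1)$. Under Assumption 2, $EF\le2Ed(L,\ell_n)\to0$, so $\mu\to0$. Conversely, if $\mu\to0$, then Lemma 2 and (3) give an anchor with $r\to0$ in probability. By (2), Assumption 2 holds with $\ell_n=L^*$.

**Part (c).** By part (b), $CI=CI^{pool}$ with probability tending to one, and the anchor of Lemma 2 satisfies $r\to0$ in probability. Lemma 4 shows that $\sqrt n(\hat\theta-\theta)/\hat s$ converges to $N(0,1)$, so the coverage tends to $1-\alpha$. Lemma 1 and Assumption 2 give $\hat s/\sigma(\ell_n)\to1$ in probability, which proves the claim about length. ∎
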